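\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\op}{\mathrm{op}}
\DeclareMathOperator{\KL}{KL}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Cor}{Cor}

\title{Optimal entropic independence from sparse spectral independence}
\author{Claude}
\date{Autonomous unpublished manuscript}

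\begin{document}

\begin{abstract}
Jain, Pham, and Vuong showed that a measure on $k$-subsets is $2\alpha/(bc)$-entropically independent if its marginals are at least $b$ and its influence matrix has operator norm at most $\alpha$ whenever a $c$-fraction of the coordinates is pinned. We improve the constant to at most $(\alpha-1+1/c)(4+\log(1/b))$, and we determine its optimal order as a function of all three parameters. Our hypotheses are also weaker: spectral independence replaces the operator norm bound, only inclusion pinnings are used, and a one-sided correlation bound replaces the marginal lower bound. The logarithmic dependence on $b$ is new even when all pinnings are controlled.

The proof is a maximum principle which compares the generating polynomial with that of independent negative binomial variables. As an application, we show that spectral independence alone implies Chernoff bounds. In particular, these hold at the top level of every high-dimensional expander below the trickling-down threshold.
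\end{abstract}

\maketitle

\section{Introduction}

Many proofs of modified log-Sobolev inequalities reveal a random configuration one element at a time and bound the entropy lost at each step. The estimate needed for a single step was isolated by Anari, Jain, Koehler, Pham, and Vuong \cite{AJKPV}. For a probability measure $\mu$ on $\binom{[n]}{k}$, let $q_\mu(i)=\P_{S\sim\mu}[i\in S]/k$ be the law of a uniformly random element of $S\sim\mu$.

\begin{definition}[Entropic independence]
A probability measure $\nu$ on $\binom{[n]}{k}$ is \emph{$C$-entropically independent} if
\[
k\,\KL(q_\mu\|q_\nu)\le C\,\KL(\mu\|\nu)\qquad\text{for all }\mu\ll\nu.
\]
\end{definition}

The corresponding estimate for variance is spectral independence \cite{ALO}, which is usually much easier to verify. We use the following normalization, in which $f(S):=\sum_{i\in S}f_i$.

\begin{definition}[Spectral independence]
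A probability measure $\nu$ on $\binom{[n]}{k}$ is \emph{$\eta$-spectrally independent} if
\begin{equation}\label{eq:SI}
\Var_\nu f(S)\le \eta\sum_{i}\P_\nu[i\in S]\,f_i^2\qquad\text{for all }f\in\R^n.
\end{equation}
\end{definition}

This paper determines the cost of passing from the second property to the first.

\subsection{Known criteria for entropic independence}

The closest earlier results are the following. Their normalizations of spectral independence differ slightly from ours.

\begin{enumerate}[leftmargin=2.2em]
\item Chen, Liu, and Vigoda \cite{CLV} treat spin systems that are $\eta$-spectrally independent, with marginals at least $b$, under every pinning. Their constant is $O(1+\eta/b^2)$. Blanca, Caputo, Chen, Parisi, \v{S}tefankovi\v{c}, and Vigoda \cite{BCCPSV} improved it to $O(1+\eta/b)$.

\item Chen and Eldan \cite{CE} replace the marginal lower bound by the requirement that pinnings increase marginals by a bounded factor $\zeta$. The loss is polynomial in $\zeta$; the version in \cite[Appendix~D]{FY} has constant $384\eta\zeta^4$.

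\item Better constants are available if spectral independence is also assumed under external fields. With all fields, no assumption on marginals is needed \cite{AJKPV}. With all fields in $(0,1+\delta]$, Chen, Feng, Yin, and Zhang \cite{CFYZ} obtain $\max\{2\eta,\,1+\log(2\zeta)/\log(1+\delta)\}$.

\item Jain, Pham, and Vuong \cite{JPV} showed that sparse pinnings suffice. They assume that
\begin{equation}\label{eq:JPV}
\begin{gathered}
\text{every nonzero marginal of $\nu$ is at least $b$, and}\\
\|\Psi\|_{\op}\le\alpha\text{ under every feasible pinning of at most $\lceil cn\rceil$ coordinates,}
\end{gathered}
\end{equation}
where $\Psi$ is the influence matrix (see Section~\ref{sec:cube}). They conclude that $\nu$ is $2\alpha/(bc)$-entropically independent, and use this to repair a step in the analysis \cite{JMPV} of the down-up walk on independent sets of a given size.
\end{enumerate}

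Thus each of these criteria either loses a power of the marginal parameter or requires control under external fields.

\subsection{Our results}

We show that neither is necessary. Call $T$ a \emph{face} of $\nu$ if $\P_\nu[T\subseteq S]>0$. The \emph{link} $\nu^T$ is the law of $S\setminus T$ given $T\subseteq S$. For $\eta\ge1$ and $c\in(0,1]$ we write
\[
\kappa:=\eta-1+\frac1c.
\]

\begin{theorem}[Entropic independence]\label{thm:main}
Let $\nu$ be a probability measure on $\binom{[n]}{k}$, and let $\eta,K\ge1$ and $c\in(0,1]$. Suppose that every face $T$ with $|T|\le\lceil ck\rceil$ satisfies:
\begin{enumerate}[label=(\alph*),leftmargin=2.2em]
\item \emph{(Spread)} $\P_\nu[T\subseteq S]\le K^{|T|}\prod_{i\in T}\P_\nu[i\in S]$;
\item \emph{(Spectral independence)} the link $\nu^T$ is $\eta$-spectrally independent.
\end{enumerate}
Then $\nu$ is entropically independent with constant
\begin{equation}\label{eq:C}
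C(\eta,c,K):=4\kappa+\frac{\log K}{c\log\bigl(1+\frac{1}{c(\eta-1)}\bigr)}\ \le\ \kappa\,(4+\log K),
\end{equation}
where the fraction is read as $0$ if $\eta=1$.
\end{theorem}

\begin{remark}
For $\alpha\ge1$, the hypotheses \eqref{eq:JPV} imply (a) and (b) with $\eta=\alpha$, $K=1/b$, and the same $c$ (Lemma~\ref{lem:hyp}). So the constant of \cite{JPV} improves from
\[
\frac{2\alpha}{bc}\qquad\text{to}\qquad\Bigl(\alpha-1+\frac1c\Bigr)\Bigl(4+\log\frac1b\Bigr).
\]
The parameter $K$ can be far smaller than $1/b$: the uniform measure on $\binom{[n]}k$ has $K=1$ and $b=k/n$. With $c=1$, the theorem improves the bounds in (1) and (2) to $O(\eta\log(e/b))$ and $O(\eta\log(e\zeta))$; see Remark~\ref{rem:spin}.
\end{remark}

The expression \eqref{eq:C} has the correct order, even under the stronger hypotheses of \cite{JPV}.

\begin{theorem}[Optimality]\label{thm:sharp}
For all $\alpha\ge6$, $b\in(0,1/3]$, and $c\in(0,1]$, there are arbitrarily large $k$ and measures $\nu$ on $\binom{[2k]}{k}$ that satisfy \eqref{eq:JPV} and are not $\frac1{250}C(\alpha,c,1/b)$-entropically independent.
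\end{theorem}

The second theorem of \cite{JPV} bounds the shift of the mean vector $m(\nu)=\E_\nu X$ of a measure on the cube. It has constant $8\alpha/c$ and assumes the operator norm bound in \eqref{eq:JPV}. We strengthen it as well.

\begin{theorem}[Quadratic stability]\label{thm:quad}
Let $\nu$ be a probability measure on $\{\pm1\}^n$, and let $\eta\ge1$ and $c\in(0,1]$. Suppose that the correlation matrix has operator norm at most $\eta$ under every feasible pinning of at most $\lceil cn\rceil$ coordinates. Then for all $\mu\ll\nu$,
\[
\|m(\mu)-m(\nu)\|_2^2\le 8\Bigl(\eta-1+\frac1c\Bigr)\KL(\mu\|\nu).
\]
\end{theorem}

\begin{remark}
Since $\kappa\le\eta/c$ and $\|\Cor\|_{\op}\le\|\Psi\|_{\op}$, this is never worse than the bound of \cite{JPV}. It is optimal up to an absolute factor for $\eta\ge6$ (Remark~\ref{rem:quadsharp}). The case $c=1$ is also of interest. As explained in \cite[Section~4]{JPV}, the argument of Chen and Eldan needs a bound on $\|\Psi\|_{\op}$, although one version of \cite{CE} is stated with the weaker spectral hypothesis. Theorem~\ref{thm:quad} shows that quadratic stability does hold under the spectral hypothesis.
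\end{remark}

\paragraph{\bf Proof techniques}
We do not use a localization process. There are three steps.
\begin{itemize}[leftmargin=2.2em]
\item Keeping a random $c$-fraction of the elements of $S$ gives a measure \emph{all} of whose links are spectrally independent, with the smaller constant roughly $1+c(\eta-1)$. This reduces the problem to $c=1$ and makes the cost of sparsity additive. Skeletons are used in a similar spirit in \cite{DH}.
\item If all links are $(1+\eps)$-spectrally independent and $p_i=\P_\nu[i\in S]$, we prove that
\[
\E_\nu\prod_{i\in S}(1+z_i)\le\prod_i(1-\eps z_i)^{-p_i/\eps}\qquad(0\le z_i<1/\eps).
\]
The right side is the generating function of independent negative binomial variables with means $p_i$. We argue by induction: at a point where the inequality fails by the largest factor, the optimality conditions produce a function that violates \eqref{eq:SI}. The same idea handles fields below $1$.
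\item Duality turns these bounds into entropy inequalities. Hypothesis (a) is needed only for marginals that grow by a large factor. The separate treatment of moderate and large fields follows \cite{CFYZ}.
\end{itemize}
The limiting case $\eps=0$ of the displayed inequality is known from the theory of log-concave polynomials \cite{ALOV,AJKPV}. Chen and Wang \cite{CW} extend that Poisson comparison to ultra-log-concave measures on $\mathbb N^d$, and negative binomial laws appear there as extremal examples for a related curvature condition. The difficulty for $\eps>0$ is that the hypothesis is not preserved by external fields, and our argument never applies it to a tilted measure.

\medskip
\paragraph{\bf Application: Chernoff bounds on high-dimensional expanders}
Hypothesis (b) alone implies Chernoff bounds (Theorem~\ref{thm:chernoff}). Kaufman, Kyng, and Sold\`a \cite{KKS} proved such bounds under the stronger assumption of $\ell_\infty$-independence. For $k$-uniform complexes below the trickling-down threshold, Dikstein and Hopkins \cite{DH} showed that the average of a bounded function over the $\ell$-subsets of a random top face deviates by $\tau$ with probability roughly $\exp(-\Omega(\tau\sqrt k/\ell))$. They obtained the optimal rate on $\sqrt k$-skeletons, and at the top level under much stronger expansion. We obtain the optimal rate $\exp(-\Omega(\tau^2k/\ell))$ at the top level of every such complex (Corollary~\ref{cor:TD}).

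\subsection{Organization}
Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:sparse} compares the hypotheses and reduces to the case of all links. Section~\ref{sec:max} contains the maximum principle. Theorems~\ref{thm:main} and~\ref{thm:quad} are proved in Section~\ref{sec:proofs}, and Theorem~\ref{thm:sharp} in Section~\ref{sec:sharp}. Section~\ref{sec:app} gives the application.

\section{Preliminaries}\label{sec:prelim}

\subsection{Links and generating polynomials}
Let $\nu$ be a probability measure on the $k$-subsets of a finite set $V$, and put $p_i=\P_\nu[i\in S]$. Elements with $p_i=0$ play no role and are discarded. We write $\nu^i$ for $\nu^{\{i\}}$ and set
\[
g(x)=\E_\nu\prod_{j\in S}x_j,\qquad g_i(x)=\E_{\nu^i}\prod_{j\in S}x_j,\qquad\text{so that}\qquad\partial_ig=p_ig_i.
\]
For $f\in\R^V$, define
\begin{equation}\label{eq:D}
D_if:=\E_\nu[f(S)\mid i\in S]-\E_\nu f(S)=f_i+\E_{\nu^i}f(S)-\E_\nu f(S).
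\end{equation}
Since $p_iD_if=\Cov_\nu(\mathbf 1_{i\in S},f(S))$, every $w\in\R^V$ satisfies
\begin{equation}\label{eq:cov}
\sum_ip_iw_i\,D_if=\Cov_\nu(w(S),f(S)).
\end{equation}

We call $\nu$ \emph{hereditarily $\eta$-spectrally independent} if all of its links, including $\nu^\emptyset=\nu$, satisfy \eqref{eq:SI}. This property passes to links. Adding a constant to $f$ does not change $\Var_\nu f(S)$, so it is enough to check \eqref{eq:SI} when $\sum_ip_if_i=0$. For $k\le1$, it always holds with $\eta=1$.

\subsection{Entropy and divergences}
Logarithms are natural and $0\log0=0$. For $\mu\ll\nu$ we always write
\[
y_i:=\frac{\P_\mu[i\in S]}{p_i},\qquad\text{and note that}\qquad\sum_ip_i(y_i-1)=0.
\]
We use three convex functions on $[0,\infty)$:
\[
h(y)=y\log y-y+1,\qquad h_-(y)=h(\min\{y,1\}),\qquad
J(y)=\begin{cases}0,&y\le1,\\ y-1-\log y,&y\ge1.\end{cases}
\]
In this notation,
\begin{equation}\label{eq:h}
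k\,\KL(q_\mu\|q_\nu)=\sum_ip_ih(y_i).
\end{equation}
We will need the elementary bounds
\begin{equation}\label{eq:elem}
h(u)\ge\frac{(1-u)^2}{2}\quad(0\le u\le1),\qquad
aJ(a'/a)=\int_a^{a'}\frac{t-a}{t}\,dt\ge\frac{(a'-a)^2}{2a'}\quad(0<a\le a').
\end{equation}
Suppose that $x\in[0,\infty)^V$ has $x_i>0$ whenever $y_i>0$. The Donsker--Varadhan inequality gives
\begin{equation}\label{eq:DV}
\KL(\mu\|\nu)\ge\sum_ip_iy_i\log x_i-\log g(x),
\end{equation}
with equality for the tilt $\mu(S)=\nu(S)\prod_{i\in S}x_i/g(x)$.

\subsection{Measures on the cube}\label{sec:cube}
A \emph{pinning} of a measure on $\{\pm1\}^n$ fixes the values of some coordinates. It is \emph{feasible} if it has positive probability. On the non-deterministic coordinates, let $\Sigma$ be the covariance matrix and $\Delta$ its diagonal part. The correlation and influence matrices are
\[
\Cor=\Delta^{-1/2}\Sigma\Delta^{-1/2},\qquad\Psi=\Sigma\Delta^{-1}.
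\]
They are similar and $\Cor$ is symmetric, so $\|\Cor\|_{\op}\le\|\Psi\|_{\op}$. Every function on $\{\pm1\}$ is affine, and hence
\begin{equation}\label{eq:cor}
\Var\Bigl(\sum_i\phi_i(X_i)\Bigr)\le\|\Cor\|_{\op}\sum_i\Var\phi_i(X_i)\qquad\text{for all }\phi_i:\{\pm1\}\to\R.
\end{equation}
A measure on $\binom{[n]}k$ is viewed on the cube by setting $X_i=1$ exactly when $i\in S$. In the other direction, the \emph{homogenization} of a measure on a product space is the law of the $n$-set $\{(i,X_i):i\in[n]\}$. Its faces are the feasible pinnings.

\section{Spectral independence under sparse pinnings}\label{sec:sparse}

\subsection{Comparison with earlier hypotheses}

\begin{lemma}\label{lem:hyp}
If $\nu$ satisfies \eqref{eq:JPV} with $\alpha\ge1$, then it satisfies (a) and (b) of Theorem~\ref{thm:main} with $\eta=\alpha$, $K=1/b$, and the same $c$.
\end{lemma}

\begin{proof}
For a face $T$ we have $\P_\nu[T\subseteq S]\le1\le\prod_{i\in T}(p_i/b)$, which is (a). If $|T|\le\lceil ck\rceil\le\lceil cn\rceil$, pin the coordinates in $T$ to $1$. The resulting correlation matrix has norm at most $\alpha$. Now \eqref{eq:cor} with $\phi_i(X_i)=f_i\mathbf 1_{X_i=1}$ for $i\notin T$ gives (b).
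\end{proof}

The assumption $\alpha\ge1$ is harmless, since $\Psi$ has unit diagonal.

\begin{remark}\label{rem:spin}
For the homogenization of a spin system, entropic independence is the approximate subadditivity $\sum_v\KL(\mu_v\|\nu_v)\le C\KL(\mu\|\nu)$ of \cite{BCCPSV}. Their spectral independence with constant $\eta$ implies (b) with constant $1+\eta$ and $c=1$. So we get $C=(1+\eta)(4+\log(1/b))$, and only the unpinned marginals need to be at least $b$.

By the chain rule, (a) also holds if $\P_\nu[i\in S\mid T\subseteq S]\le Kp_i$ for all faces $T$ with $|T|<\lceil ck\rceil$ and all $i\notin T$. For instance, the $\zeta$-marginal stability of \cite{CFYZ} requires that, under any pinning of other coordinates, the odds of $X_i=1$ are at most $\zeta$ and at most $\zeta$ times their unpinned value. For $\zeta\geq1$, this gives (a) for the homogenization with $K=\zeta(1+\zeta)$.
\end{remark}

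\subsection{Passing to a skeleton}
For $0\le r\le k$, the \emph{$r$-skeleton} $\nu_r$ is the law of a uniformly random $r$-subset $R$ of $S\sim\nu$.

\begin{lemma}[Skeletons]\label{lem:skeleton}
Let $1\le r\le k$ and $\theta=r/k$.
\begin{enumerate}[label=(\roman*),leftmargin=2.2em]
\item The marginals of $\nu_r$ are $\theta p_i$. For $\mu\ll\nu$, the pair $(\mu_r,\nu_r)$ has the same ratios $y_i$ as $(\mu,\nu)$, and $\KL(\mu_r\|\nu_r)\le\KL(\mu\|\nu)$.
\item If $\nu$ satisfies (a) for all faces of size at most $r$, then $\nu_r$ satisfies (a) for all of its faces, with the same $K$.
\item If $\nu$ satisfies (b) for all faces of size at most $r$, then $\nu_r$ is hereditarily $(1+\theta(\eta-1))$-spectrally independent.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) follows from the definition and the data processing inequality. If $|T|=t\le r$, then
\[
\P[T\subseteq R\mid S]=\mathbf 1_{T\subseteq S}\prod_{j=0}^{t-1}\frac{r-j}{k-j}\le\theta^t\,\mathbf 1_{T\subseteq S}.
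\]
This proves (ii). It also shows that the link of $\nu_r$ at $T$ is the $(r-t)$-skeleton of $\nu^T$. Links with $r-t\le1$ are $1$-spectrally independent, and otherwise $(r-t)/(k-t)\le\theta$. It therefore suffices to prove (iii) for the empty face and $r\ge2$. Suppose that $\sum_ip_if_i=0$ and let $Q=\sum_ip_if_i^2$. Separating diagonal and off-diagonal terms gives
\[
\Var f(R)=\theta Q+\frac{r(r-1)}{k(k-1)}\bigl(\Var f(S)-Q\bigr)\le\bigl(1+\theta(\eta-1)\bigr)\,\theta Q.\qedhere
\]
\end{proof}

\section{A maximum principle for the generating polynomial}\label{sec:max}

Throughout this section, $\eps>0$ and $\nu$ is a hereditarily $(1+\eps)$-spectrally independent measure on $k$-sets. Nothing is assumed about its marginals.

\subsection{Fields above one}

\begin{proposition}[Negative binomial comparison]\label{prop:upper}
For all $z\in[0,1/\eps)^V$,
\[
g(\mathbf 1+z)\le\prod_i(1-\eps z_i)^{-p_i/\eps}.
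\]
\end{proposition}

\begin{proof}
We use induction on $k$, the case $k=0$ being trivial. Let $\psi(t)=-\eps^{-1}\log(1-\eps t)$, so that $\psi'=e^{\eps\psi}$. Put
\[
G(z)=\log g(\mathbf 1+z)-\sum_ip_i\psi(z_i),
\]
and let $G_i$ be the same function for the link $\nu^i$. By induction, $G_i\le0$. We must show that $G\le0$.

The function $G$ tends to $-\infty$ when a coordinate tends to $1/\eps$, so it attains its maximum at some $z$. Suppose that $G(z)>0$. Then $z\ne0$. Set $f_i=\psi(z_i)\ge0$.

If $z_i>0$, then $\partial_iG(z)=0$, which says that $g_i(\mathbf 1+z)/g(\mathbf 1+z)=\psi'(z_i)=e^{\eps f_i}$. For such $i$, we get from \eqref{eq:D} that
\[
0>G_i(z)-G(z)=\eps f_i-\E_{\nu^i}f(S)+\E_\nu f(S)=(1+\eps)f_i-D_if.
\]
Multiply by $p_if_i$ and sum over $i$. Coordinates with $z_i=0$ contribute nothing, so \eqref{eq:cov} gives
\[
\Var_\nu f(S)>(1+\eps)\sum_ip_if_i^2.
\]
This contradicts \eqref{eq:SI}.
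\end{proof}

Define $I(y)=0$ for $y\le1$, and
\[
I(y)=y\log\frac{(1+\eps)y}{1+\eps y}+\frac1\eps\log\frac{1+\eps}{1+\eps y}\qquad\text{for }y\ge1.
\]
For $y\ge1$ we have
\begin{equation}\label{eq:Iprime}
I'(y)=\log\frac{(1+\eps)y}{1+\eps y},\qquad I''(y)=\frac1{y(1+\eps y)}.
\end{equation}

\begin{corollary}\label{cor:upper}
For all $\mu\ll\nu$,
\[
\sum_ip_iI(y_i)\le\KL(\mu\|\nu)\qquad\text{and}\qquad\sum_ip_iJ(y_i)\le(1+\eps)\KL(\mu\|\nu).
\]
\end{corollary}

\begin{proof}
Take $z_i=\max\{y_i-1,0\}/(1+\eps y_i)\in[0,1/\eps)$. By \eqref{eq:DV} and Proposition~\ref{prop:upper},
\[
\KL(\mu\|\nu)\ge\sum_ip_i\Bigl(y_i\log(1+z_i)+\frac1\eps\log(1-\eps z_i)\Bigr)=\sum_ip_iI(y_i).
\]
Both $I$ and $J$ vanish at $1$ together with their first derivatives, and $J''(y)=y^{-2}\le(1+\eps)I''(y)$ for $y\ge1$. Hence $J\le(1+\eps)I$.
\end{proof}

\subsection{Fields below one}
Here the natural test function is nonpositive, so it cannot serve as its own weight. We shift it by a constant, using the fact that $|S|$ is fixed. This creates an error term, which Corollary~\ref{cor:upper} controls.

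\begin{proposition}\label{prop:lower}
Let $\Lambda=2+3\eps$. For all $x\in[0,1]^V$,
\[
g(x)\le\exp\Bigl(\frac1\Lambda\sum_ip_i(x_i^\Lambda-1)\Bigr).
\]
\end{proposition}

\begin{proof}
Again we use induction on $k$, starting from the trivial case $k=0$. Let
\[
G(x)=\log g(x)-\frac1\Lambda\sum_ip_i(x_i^\Lambda-1)\in[-\infty,\infty),
\]
and let $G_i\le0$ be the same function for $\nu^i$. Let $x$ maximize $G$ on $[0,1]^V$, and suppose that $G(x)>0$. In particular $g(x)>0$. Let $\mu$ be the tilt of $\nu$ by $x$, so that $y_i=x_ig_i(x)/g(x)$. Put
\[
u_i=x_i^\Lambda,\qquad f_i=u_i-1,\qquad H=\sum_ip_ih(u_i).
\]

\smallskip\noindent\textbf{Optimality conditions.}
We have $\partial_iG=p_i(g_i/g-x_i^{\Lambda-1})$. This vanishes if $0<x_i<1$ and is nonnegative if $x_i=1$. If $x_i=0$, then $y_i=u_i=0$. In all cases,
\[
u_i=\min\{y_i,1\}.
\]
The equality case of \eqref{eq:DV} now gives
\begin{equation}\label{eq:KLH}
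0\le\KL(\mu\|\nu)=\frac1\Lambda\sum_ip_iu_i\log u_i-\log g(x)=\frac H\Lambda-G(x)<\frac H\Lambda.
\end{equation}

\smallskip\noindent\textbf{Comparison with the links.}
If $x_i>0$, then $y_i>0$, and by \eqref{eq:D},
\[
0>\Lambda\bigl(G_i(x)-G(x)\bigr)=\Lambda\log y_i-\log u_i+f_i-D_if.
\]
Multiply by $p_iu_i$ and sum. Since $u(S)=f(S)+k$, identity \eqref{eq:cov} gives
\begin{equation}\label{eq:varlow}
\Var_\nu f(S)\ge\sum_{i:\,u_i>0}p_iu_i\bigl(\Lambda\log y_i-\log u_i+u_i-1\bigr).
\end{equation}
For $y>0$ and $u=\min\{y,1\}$, checking the cases $y\le1$ and $y\ge1$ shows that
\[
u(\Lambda\log y-\log u+u-1)=(\Lambda-1)h(u)+(u-1)^2+\Lambda(y-1)-\Lambda J(y).
\]
The right side vanishes at $y=0$, so after substituting it in \eqref{eq:varlow} we may sum over all $i$. Using $\sum_ip_i(y_i-1)=0$ and \eqref{eq:SI}, we obtain
\[
(1+\eps)\sum_ip_if_i^2\ge(\Lambda-1)H+\sum_ip_if_i^2-\Lambda\sum_ip_iJ(y_i).
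\]

\smallskip\noindent\textbf{Conclusion.}
By \eqref{eq:elem}, $\sum_ip_if_i^2\le2H$. By Corollary~\ref{cor:upper} and \eqref{eq:KLH}, $\Lambda\sum_ip_iJ(y_i)<(1+\eps)H$. Therefore $(\Lambda-1)H<(1+3\eps)H$, which contradicts the choice of $\Lambda$.
\end{proof}

\begin{corollary}\label{cor:lower}
For all $\mu\ll\nu$, we have $\sum_ip_ih_-(y_i)\le(2+3\eps)\KL(\mu\|\nu)$.
\end{corollary}

\begin{proof}
Apply \eqref{eq:DV} and Proposition~\ref{prop:lower} with $x_i=\min\{y_i,1\}^{1/\Lambda}$.
\end{proof}

\section{Proofs of Theorems~\ref{thm:main} and~\ref{thm:quad}}\label{sec:proofs}

We may assume that $\eta>1$ in this section, since the case $\eta=1$ follows by letting $\eta\downarrow1$.

\subsection{Stability without assumptions on marginals}

\begin{proposition}\label{prop:free}
Suppose that $\nu$ satisfies hypothesis (b) of Theorem~\ref{thm:main} for all faces of size at most $\lceil ck\rceil$. Then for all $\mu\ll\nu$,
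\[
\sum_ip_iJ(y_i)\le\kappa\,\KL(\mu\|\nu)\qquad\text{and}\qquad\sum_ip_ih_-(y_i)\le3\kappa\,\KL(\mu\|\nu).
\]
\end{proposition}

\begin{proof}
Let $r=\lceil ck\rceil$, $\theta=r/k\ge c$, and $\eps=\theta(\eta-1)$. By Lemma~\ref{lem:skeleton}, Corollaries~\ref{cor:upper} and~\ref{cor:lower} apply to $(\mu_r,\nu_r)$. Divide the resulting inequalities by $\theta$, and use $(1+\eps)/\theta\le\kappa$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:quad}]
Pass to the homogenizations of $\mu$ and $\nu$. This preserves the KL divergence, and by \eqref{eq:cor} hypothesis (b) holds with $k=n$. For each $i$ with $m_i(\mu)\ne m_i(\nu)$, choose the sign $s$ for which $a':=\P_\mu[X_i=s]$ exceeds $a:=\P_\nu[X_i=s]$. By \eqref{eq:elem},
\[
(m_i(\mu)-m_i(\nu))^2=4(a'-a)^2\le8aJ(a'/a).
\]
Sum over $i$ and apply Proposition~\ref{prop:free}.
\end{proof}

\subsection{Large increases of marginals}
The function $I$ grows linearly, whereas $h$ grows like $y\log y$. The next two lemmas make up the difference. Define $W(y)=0$ for $y\le K$, and $W(y)=y\log(y/K)-y+K$ for $y\ge K$.

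\begin{lemma}\label{lem:spread}
If $\nu$ satisfies (a) for all faces, then $\sum_ip_iW(y_i)\le\KL(\mu\|\nu)$ for all $\mu\ll\nu$.
\end{lemma}

\begin{proof}
For $z\in[0,\infty)^V$,
\[
g(\mathbf 1+z)=\sum_T\P_\nu[T\subseteq S]\prod_{i\in T}z_i\le\prod_i(1+Kp_iz_i)\le\exp\Bigl(K\sum_ip_iz_i\Bigr).
\]
Apply \eqref{eq:DV} with $x_i=1+z_i=\max\{y_i/K,1\}$.
\end{proof}

\begin{lemma}\label{lem:calculus}
Let $L=\log(1+1/\eps)$ and $A=1+\eps+(\log K)/L$. Then $h\le h_-+AI+W$ on $[0,\infty)$.
\end{lemma}

\begin{proof}
Equality holds on $[0,1]$. For $s\ge0$, put
\[
w(s)=I'(e^s)=\log(1+\eps)-\log(\eps+e^{-s}).
\]
This function is increasing and concave, with $w(0)=0$ and $w<L$. Concavity of $v\mapsto1-e^{-v}$ on $[0,L]$ gives
\[
w'=1-e^{-(L-w)}\ge\Bigl(1-\frac wL\Bigr)(1-e^{-L})=\frac{1-w/L}{1+\eps}.
\]
Since $w(s)\ge sw'(s)$, it follows that $s\le(1+\eps+s/L)\,w(s)$. In particular, $\log t\le AI'(t)$ for $1\le t\le K$. As $I'$ is increasing, every $y\ge1$ satisfies
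\[
h'(y)=\log\min\{y,K\}+W'(y)\le AI'(y)+W'(y).
\]
Integrating from $1$ completes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
Let $r=\lceil ck\rceil$, $\theta=r/k\ge c$, and $\eps=\theta(\eta-1)$. By Lemma~\ref{lem:skeleton}, the measure $\nu_r$ is hereditarily $(1+\eps)$-spectrally independent and satisfies (a) for all faces. Apply Corollary~\ref{cor:lower}, Corollary~\ref{cor:upper}, and Lemma~\ref{lem:spread} to $(\mu_r,\nu_r)$, and combine them by Lemma~\ref{lem:calculus}. This gives
\[
\theta\sum_ip_ih(y_i)\le(2+3\eps+A+1)\KL(\mu_r\|\nu_r)\le\Bigl(4(1+\eps)+\frac{\log K}{\log(1+1/\eps)}\Bigr)\KL(\mu\|\nu).
\]
By \eqref{eq:h}, the measure $\nu$ is $C(\eta,\theta,K)$-entropically independent. For $a>0$, the function $\theta\mapsto\theta\log(1+a/\theta)$ is increasing, so $C(\eta,\theta,K)\le C(\eta,c,K)$. Finally, the inequality in \eqref{eq:C} follows from $\log(1+1/t)\ge1/(1+t)$ with $t=c(\eta-1)$. \qed

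\section{Optimality and proof of Theorem~\ref{thm:sharp}}\label{sec:sharp}

The examples are P\'olya urns with a small extra atom, which sparse pinnings cannot detect.

Fix $b\in(0,1/3]$, integers $N,s,d\ge1$, and a real number $M\ge1$. Let $\beta$ be the beta distribution with parameters $Mb$ and $M(1-b)$. Its moments are
\[
P_j=\prod_{i=0}^{j-1}\frac{Mb+i}{M+i}.
\]
Put $\xi=P_{s+1}/M\le b/M$. Draw $\Theta$ from $(1-\xi)\beta+\xi\delta_1$. Given $\Theta$, let $Y_1,\dots,Y_N$ be independent Bernoulli$(\Theta)$ variables. Let $\nu$ be the law of
\[
S=\{(j,Y_j,a):j\in[N],\ a\in[d]\}\subseteq[N]\times\{0,1\}\times[d].
\]
Thus $k=dN$ and $n=2k$. The marginals are $p=b+\xi(1-b)\in[b,b+b/M]$ and $1-p$. Both are at least $b$.

\begin{lemma}\label{lem:example}
Under any feasible pinning that involves at most $s$ of the indices $j\in[N]$, we have $\|\Psi\|_{\op}\le2d(1+2N/M)$.
\end{lemma}

\begin{proof}
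The pinning fixes the values of $t\le s$ of the variables $Y_j$. The others are exchangeable and non-deterministic. Their pairwise correlation $\rho\ge0$ satisfies
\[
1-\rho=\frac{\E[\Theta(1-\Theta)]}{\E[\Theta]\,\E[1-\Theta]},
\]
where expectations refer to the posterior law of $\Theta$. All non-deterministic coordinates of $S$ have the same variance, so $\Psi=\Cor$. This matrix is the tensor product of $(1-\rho)\mathrm{Id}+\rho\mathbf 1\mathbf 1^{\mathsf T}$, of size $N-t$, with a symmetric rank-one sign matrix of size $2d$. Its norm is at most $2d(1+N\rho)$. It remains to show that $\rho\le2/M$.

If one of the fixed values is $0$, the posterior is a beta distribution whose parameters sum to $M+t$. Then $\rho=1/(M+t+1)$. Suppose instead that all fixed values are $1$. The atom contributes to neither $\E[\Theta(1-\Theta)]$ nor $\E[1-\Theta]$, so
\[
\frac{\E[\Theta(1-\Theta)]}{\E[1-\Theta]}=\frac{P_{t+1}-P_{t+2}}{P_t-P_{t+1}}=\frac{Mb+t}{M+t+1}.
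\]
Moreover, $\xi\le P_{t+1}/M$, and so
\[
\E[\Theta]=\frac{(1-\xi)P_{t+1}+\xi}{(1-\xi)P_t+\xi}\le\frac{P_{t+1}+\xi}{P_t}\le\Bigl(1+\frac1M\Bigr)\frac{Mb+t}{M+t}.
\]
Hence $1-\rho\ge\frac{M+t}{M+t+1}\cdot\frac M{M+1}\ge1-2/M$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Put $B=\log(1/b)>1$, and let $\mu$ be the point mass at $Y_1=\dots=Y_N=1$. Jensen's inequality gives $P_{s+1}\ge b^{s+1}$. The product formula gives
\[
P_{s+1}\ge\frac{b\,s!}{(M+s)^s}\ge b\,\bigl(e(1+M/s)\bigr)^{-s}.
\]
Since $\KL(\mu\|\nu)\le\log(1/\xi)$, the optimal entropic independence constant of $\nu$ is at least
\begin{equation}\label{eq:ratio}
\frac{k\,\KL(q_\mu\|q_\nu)}{\KL(\mu\|\nu)}\ge\frac{dN\log(1/p)}{\log(M/b)+s\min\{B,\ 1+\log(1+M/s)\}}.
\end{equation}
We let $N\to\infty$ with $M$ proportional to $N$, so that $p\to b$. Write $C=C(\alpha,c,1/b)$.

\smallskip\noindent\textbf{Case $\alpha c\le1$.}
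Take $d=1$, $M=6N/\alpha$, and $s=\lceil cn\rceil$. Lemma~\ref{lem:example} gives $\|\Psi\|_{\op}\le2+2\alpha/3\le\alpha$ for the pinnings in \eqref{eq:JPV}. Put $x=1/(\alpha c)\ge1$. Then $M/s\to3x$ and $1+\log(1+3x)\le4\log(1+x)$. So the right side of \eqref{eq:ratio} has limit at least
\[
\Gamma:=\max\Bigl\{\frac1{2c},\ \frac{B}{8c\log(1+x)}\Bigr\}.
\]
On the other hand, $C\le8/c+B/(c\log(1+x))\le24\Gamma$.

\smallskip\noindent\textbf{Case $\alpha c>1$.}
Take $d=\lfloor\alpha/6\rfloor\ge\alpha/12$ and $M=s=N$. Lemma~\ref{lem:example} gives $\|\Psi\|_{\op}\le6d\le\alpha$ under every feasible pinning. The right side of \eqref{eq:ratio} has limit at least $dB/(1+\log2)\ge\alpha B/21$. On the other hand, $C\le2\alpha(4+B)\le10\alpha B$.

\smallskip
In both cases the limit is at least $C/210$, which proves the theorem.
\end{proof}

\begin{remark}\label{rem:quadsharp}
Take $b=1/3$ in these examples and view them on the cube. For large $N$,
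\[
\|m(\mu)-m(\nu)\|_2^2=8k(1-p)^2\ge k\log(1/p)\ge\frac4{250}\Bigl(\alpha-1+\frac1c\Bigr)\KL(\mu\|\nu).
\]
So Theorem~\ref{thm:quad} is also optimal up to an absolute factor when $\eta\ge6$.
\end{remark}

\section{Application: Chernoff bounds on high-dimensional expanders}\label{sec:app}

We begin with linear statistics. No assumption on marginals is made in this section.

\begin{theorem}[Chernoff bounds]\label{thm:chernoff}
Suppose that $\nu$ satisfies hypothesis (b) of Theorem~\ref{thm:main} for all faces of size at most $\lceil ck\rceil$. Let $f\in[0,1]^V$ and $a=\E_\nu f(S)$. Then
\begin{align*}
\P_\nu[f(S)\ge(1+\delta)a]&\le\exp\Bigl(-\frac{(\delta-\log(1+\delta))\,a}{\kappa}\Bigr)&&(\delta\ge0),\\
\P_\nu[f(S)\le(1-\delta)a]&\le\exp\Bigl(-\frac{\delta^2a}{6\kappa}\Bigr)&&(0\le\delta\le1).
\end{align*}
Moreover, every $\mu\ll\nu$ satisfies
\begin{equation}\label{eq:transport}
\bigl(\E_\mu f(S)-\E_\nu f(S)\bigr)^2\le2\kappa k\,\KL(\mu\|\nu).
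\end{equation}
\end{theorem}

\begin{proof}
We may assume that $a>0$. Let $a'=\E_\mu f(S)=\sum_ip_if_iy_i$. Apply Jensen's inequality with the weights $p_if_i/a$, and then use $f_i\le1$ and Proposition~\ref{prop:free}. This gives
\[
aJ(a'/a)\le\kappa\,\KL(\mu\|\nu),\qquad ah_-(a'/a)\le3\kappa\,\KL(\mu\|\nu).
\]
If $\mu$ is $\nu$ conditioned on an event $\mathcal E$, then $\KL(\mu\|\nu)=\log(1/\nu(\mathcal E))$. The tail bounds follow from this, the monotonicity of $J$ and $h_-$, and \eqref{eq:elem}. If $a'\ge a$, then \eqref{eq:transport} follows from \eqref{eq:elem} and $a'\le k$. Otherwise, replace $f$ by $1-f$.
\end{proof}

For $F:\binom V\ell\to\R$, let $\overline F(S)$ be the average of $F$ over the $\ell$-subsets of $S$. We reduce the concentration of $\overline F$ to the linear case by cutting $S$ into random blocks, as in \cite{IKW,DH}.

\begin{theorem}[Inclusion sampling]\label{thm:sampling}
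Let $\nu$ be a hereditarily $\eta$-spectrally independent measure on $k$-sets, where $\eta\ge1$. For all $1\le\ell\le k$, $F:\binom V\ell\to[0,1]$, and $\tau>0$,
\[
\P_\nu\bigl[\,|\overline F(S)-\E_\nu\overline F|\ge\tau\bigr]\le2\exp\Bigl(-\frac{\tau^2\lfloor k/\ell\rfloor}{2(\eta+2)}\Bigr).
\]
\end{theorem}

\begin{proof}
Let $N=\lfloor k/\ell\rfloor$. Order $S$ uniformly at random as $U_1,\dots,U_k$, and let $A_1,\dots,A_N$ be the first $N$ consecutive blocks of length $\ell$. Let $\widehat\nu$ be the law of $\{A_1,\dots,A_N\}$, which is an $N$-subset of $\binom V\ell$.

We claim that $\widehat\nu$ is hereditarily $(\eta+2)$-spectrally independent. The link of $\widehat\nu$ at a family of blocks is obtained by the same construction from the link of $\nu$ at their union. It is therefore enough to verify \eqref{eq:SI} for $\widehat\nu$ itself, with $N\ge2$. Let $\phi:\binom V\ell\to\R$ have $\E\phi(A_1)=0$ and $\E\phi(A_1)^2=\sigma^2$. Then
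\begin{equation}\label{eq:split}
\E[\phi(A_1)\phi(A_2)]=\E\,\overline\phi(S)^2+\E\Cov\bigl(\phi(A_1),\phi(A_2)\mid S\bigr).
\end{equation}
Given $S$, the pair $(A_1,A_2)$ is a random edge of the Kneser graph. Its eigenvalues are $(-1)^j\binom{k-\ell-j}{\ell-j}$ for $0\le j\le\ell$ \cite{Lov}. After normalization, those with $j\ge1$ are at most $\ell/(k-\ell)$ in absolute value. So the last term of \eqref{eq:split} is at most $\ell\sigma^2/(k-\ell)$.

For the other term we use the standard local-to-global argument for variance. Let $Z$ be a mean-zero function of $S$, and put $f_i=\E[Z\mid U_1=i]$. By Cauchy--Schwarz and \eqref{eq:SI},
\[
\E f_{U_1}^2=\frac1k\E[Zf(S)]\le\frac1k\bigl(\Var Z\cdot\eta k\,\E f_{U_1}^2\bigr)^{1/2},
\qquad\text{so}\qquad\E f_{U_1}^2\le\frac\eta k\Var Z.
\]
Applying this in links shows that each of the first $\ell$ increments of the martingale $\E[Z\mid U_1,\dots,U_t]$ has variance at most $\eta\Var Z/(k-\ell)$. Hence $\Var\E[Z\mid A_1]\le\eta\ell\Var Z/(k-\ell)$. Now take $Z=\overline\phi(S)$. Since $\E Z^2=\E\bigl[\phi(A_1)\,\E[Z\mid A_1]\bigr]$, Cauchy--Schwarz gives $\E Z^2\le\eta\ell\sigma^2/(k-\ell)$.

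As $N-1\le(k-\ell)/\ell$, we conclude that
\[
\Var\sum_{j=1}^N\phi(A_j)\le N\sigma^2+N(N-1)\frac{(\eta+1)\ell}{k-\ell}\,\sigma^2\le(\eta+2)N\sigma^2.
\]
This proves the claim.

Let $\mathcal E$ be one of the two tail events, and assume that $\nu(\mathcal E)>0$. Let $\mu=\nu(\cdot\mid\mathcal E)$, and construct $\widehat\mu$ from $\mu$ in the same way. Then $\KL(\widehat\mu\|\widehat\nu)\le\log(1/\nu(\mathcal E))$. The means of $\sum_jF(A_j)$ under $\widehat\mu$ and $\widehat\nu$ differ by at least $\tau N$. Applying \eqref{eq:transport} to $\widehat\nu$ with $c=1$ gives $\tau^2N\le2(\eta+2)\log(1/\nu(\mathcal E))$.
\end{proof}

The \emph{local walk} of a link with $j\ge2$ remaining elements moves from $i$ to a uniformly random other element of a sample conditioned to contain $i$. Following \cite{DH}, call a measure on $k$-sets a \emph{$\lambda$-trickling-down complex} if all local walks are irreducible and those with $j=2$ have second eigenvalue at most $\lambda/(k-1)$. At the threshold $\lambda=1$, concentration can fail completely \cite{DH}.

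\begin{corollary}\label{cor:TD}
Let $k\ge2$ and $0\le\lambda<1$, and let $\nu$ be a $\lambda$-trickling-down complex. For all $1\le\ell\le k$, $F:\binom V\ell\to[0,1]$, and $\tau>0$,
\[
\P_\nu\bigl[\,|\overline F(S)-\E_\nu\overline F|\ge\tau\bigr]\le2\exp\Bigl(-\frac{(1-\lambda)\,\tau^2\lfloor k/\ell\rfloor}{6}\Bigr).
\]
\end{corollary}

\begin{proof}
Put $\gamma=\lambda/(k-1)$. Oppenheim's theorem \cite{Opp} states that the local walk of a link with $j$ remaining elements has second eigenvalue at most $\gamma_j=\gamma/(1-(j-2)\gamma)$. Expanding $\Var f(S)$ for centered $f$ shows that this link satisfies \eqref{eq:SI} with constant $1+(j-1)\gamma_j\le1/(1-\lambda)$. Apply Theorem~\ref{thm:sampling} with $\eta=1/(1-\lambda)$, and note that $\eta+2\le3\eta$.
\end{proof}

\end{document}
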